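# The law of the smallest singular value of a random combinatorial matrix times a deterministic matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be an $n\times n$ matrix whose rows are independent uniform $0/1$ vectors with exactly $d$ ones. We determine the order of $s_n(QM)$ for every deterministic invertible $M$, in the whole range $\min(d,n-d)\ge(1+\varepsilon)\log n$. We also find its asymptotic distribution: for every $M$ if $\min(d,n-d)/\log n\to\infty$, and under a mild condition on $M$ otherwise. Previously only the order was known, and only for $d$ proportional to $n$ and $M^{-1}$ of diverging stable rank. The case $M=I$ proves a conjecture of Li, Litvak and Yu.

## 1. Introduction

Put $p=d/n$. We write $|x|$ for the Euclidean norm, $s_n$ for the smallest singular value, and $\operatorname{sr}(N)=\|N\|_{\rm HS}^2/\|N\|^2$. The standard basis is $e_1,\dots,e_n$, and $e=\mathbf 1/\sqrt n$. Throughout, $g$ is an independent standard Gaussian vector and $\gamma\sim N(0,1)$.

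### Previous results

For fixed $p\in(0,1/2]$, Shi, Yu and Yu [1] proved that for every invertible $M$,
$$\mathbb P\big(s_n(QM)\le t/\|M^{-1}\|_{\rm HS}\big)\le Ct+2e^{-cn},\tag{1.1}$$
$$\mathbb P\big(s_n(QM)> t/\|M^{-1}\|_{\rm HS}\big)\le C\big(t^{-1/2}+d^{-1/2}+e^{-c\operatorname{sr}(M^{-1})}\big).\tag{1.2}$$
This gives the order of $s_n(QM)$ when $\operatorname{sr}(M^{-1})\to\infty$. For $M=I$, the lower bound is due to Tran [2] (see also [3]) and the upper bound to Li, Litvak and Yu [4].

In the sparse regime, Ferber, Kwan and Sauermann [6, Theorem 1.2] proved that
$$\mathbb P(Q\text{ is invertible})\to1\quad\text{if }\min(d,n-d)\ge(1+\varepsilon)\log n.\tag{1.3}$$
For $d\le(1-\varepsilon)\log n$, the matrix has a zero column with high probability. For $C\log n\le d\le n/2$, the best known lower bound is $s_n(Q)\ge n^{-\beta}$, with $2<\beta\le C\log\log n$ [5]. The order $\sqrt d/n$ is predicted in [4], and Conjecture 1.5 there asserts $s_n(Q)=O_{\mathbb P}(\sqrt d/n)$ throughout the range (1.3).

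For independent entries and $M=I$, Edelman's Gaussian limit law [9] was shown to be universal by Tao and Vu [10]. Che and Lopatto [11] treated sparse ensembles with polynomially large degrees. For independent entries and general $M$, Letwin and Polavarapu [7] proved the analogue of (1.1). Häggblom [8] found its sharp constant for symmetric i.i.d. subgaussian entries and $e^{-cn}\le t\le n^{-C}$.

### New results

The second moment matrix of a row of $Q$ is
$$\Sigma=\sigma^2(I-ee^T)+\frac{d^2}{n}ee^T,\qquad \sigma^2=\frac{d(n-d)}{n(n-1)}.$$
Define
$$H=\|M^{-1}\Sigma^{-1/2}\|_{\rm HS},\qquad B=H^{-1}M^{-1}\Sigma^{-1/2},\qquad \theta=|Be|.$$

**Theorem 1.** Fix $\varepsilon>0$. Let $d=d(n)$ satisfy $d_*:=\min(d,n-d)\ge(1+\varepsilon)\log n$, and let $M=M_n$ be arbitrary deterministic invertible matrices.

**(a)** For every $\delta>0$ there is $L=L(\varepsilon,\delta)$ such that, for all large $n$,
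$$\mathbb P\big(L^{-1}\le H\,s_n(QM)\le L\big)\ge1-\delta .$$

**(b)** If $d_*/\log n\to\infty$, or if $\theta\to0$, then
$$\sup_{t\ge0}\Big|\,\mathbb P\big(H\,s_n(QM)>t\big)-e^{-t^2/2}\,\mathbb E\,e^{-t|B^Tg|}\Big|\longrightarrow0 .$$

The condition $\theta\to0$ is mild. Since $n\sigma^2/d^2\le1/d$,
$$\theta^2\le\frac1d\cdot\frac{|M^{-1}e|^2}{\|M^{-1}\|_{\rm HS}^2-|M^{-1}e|^2}.$$
So it holds for all diagonal $M$, and whenever $\operatorname{sr}(M^{-1})\ge1+c$.

If $\operatorname{sr}(M^{-1})\to\infty$, then $\sigma H\sim\|M^{-1}\|_{\rm HS}$ and $\|B\|\to0$. Hence $|B^Tg|\to1$ in probability, and we obtain the following.

**Corollary 2.** In the range (1.3), if $\operatorname{sr}(M^{-1})\to\infty$, then for every $t\ge0$,
$$\mathbb P\Big(s_n(QM)>t\,\frac{\sqrt{p(1-p)}}{\|M^{-1}\|_{\rm HS}}\Big)\to e^{-t^2/2-t}.$$
In particular, $n\,s_n(Q)/\sqrt{d(1-p)}$ converges to Edelman's law, and Conjecture 1.5 of [4] holds.

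Two examples with fixed $p$ show what happens at bounded stable rank.

- For $M=\operatorname{diag}(1/n,1,\dots,1)$, a case left open in [1], $n\,s_n(QM)/\sigma\Rightarrow|\gamma|$.
- For $M=I-ee^T+n^{-2}ee^T$, we get $n^{3/2}s_n(QM)/p\Rightarrow|\gamma|$, whereas $\|M^{-1}\|_{\rm HS}^{-1}\sim n^{-2}$.

Thus the scale in (1.1) can be too small by a factor of order $\sqrt n$. We also strengthen (1.1) to the correct scale; note that $H\le\|M^{-1}\|_{\rm HS}/\sigma$.

**Theorem 3.** For fixed $p\in(0,1/2]$ there are $C,c>0$ such that $\mathbb P(H\,s_n(QM)\le t)\le Ct+Ce^{-cn}$ for all invertible $M$ and all $t\ge0$.

We do not prove a rate of convergence in Theorem 1, so (1.2) remains useful when $t$ grows with $n$. When $d_*=O(\log n)$ and $\theta\not\to0$, we obtain the order of $s_n(QM)$ but not its law.

### Method

We reduce to a small matrix by sampling columns of the inverse, as Tao and Vu do [10]. We follow the projection onto the kernel as rows are added, as in [7], and we use permutation averaging, as in [1].

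The main new step is an optimal bound on the diagonal entries of these projections down to $d=(1+\varepsilon)\log n$. It makes the error in the row-by-row evolution $O(1/d)$ per unit of logarithmic time. The total error is then $O(\log n/d)$, which stays bounded.

Besides textbook facts, Theorem 1 uses only (1.3), the spectral gap of the Bernoulli–Laplace chain, and the finite population central limit theorem.

## 2. Normalization and the Gaussian formula

Let $q_i$ be the rows of $Q$ and put $A=Q\Sigma^{-1/2}$. The rows of $A$ are
$$X_i=e+(q_i-p\mathbf 1)/\sigma,\qquad \mathbb E X_iX_i^T=I,$$
and $H\,s_n(QM)=\|BA^{-1}\|^{-1}$ with $\|B\|_{\rm HS}=1$. We write $q$ and $X$ for generic rows.

Exchanging zeros and ones multiplies $A$ on the right by the orthogonal matrix $J=2ee^T-I$. Replacing $B$ by $BJ$ changes neither $\theta$ nor $|B^Tg|$. So we assume from now on that $d\le n/2$. Then $p/2\le\sigma^2\le p$.

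Until Section 8, constants $C,c>0$ depend only on $\varepsilon$, and $n$ is large.

The next formula comes from the classical shift of the Wishart density. We claim no novelty for it.

**Lemma 4.** Let $G$ be a $k\times k$ standard Gaussian matrix and let $N$ have $k$ columns. For $t\ge0$,
$$\mathbb P(G^TG\succ t^2N^TN)=F_N(t):=e^{-t^2\|N\|_{\rm HS}^2/2}\,\mathbb E e^{-t|N^Tg|}.$$

*Proof.* The matrix $W=G^TG$ has density proportional to $(\det W)^{-1/2}e^{-\operatorname{tr}W/2}$ on the positive definite cone. Shifting $W$ by $t^2N^TN$ shows that the probability is $e^{-t^2\|N\|_{\rm HS}^2/2}$ times
$$\mathbb E\det(I+t^2NW^{-1}N^T)^{-1/2}=\mathbb E\exp\big(-t^2|G^{-T}N^Tg|^2/2\big).$$
For fixed $x$, the variable $|G^{-T}x|$ has the law of $|x|/|\gamma|$. Finally, $\mathbb E e^{-a^2/(2\gamma^2)}=e^{-a}$ for $a\ge0$. ∎

Thus the expression in Theorem 1(b) is exactly the tail for the Gaussian matrix with the same second moments as $Q$. By Jensen's inequality, with $u=t\|N\|_{\rm HS}$,
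$$e^{-u^2/2-u}\le F_N(t)\le e^{-u^2/2}.\tag{2.1}$$

## 3. One row and a fixed subspace

Let $K$ be a deterministic subspace of dimension $k\ge1$, with orthogonal projection $P$. Put
$$R=|PX|^2,\qquad \Lambda=1+k/d,\qquad \rho_k=\Lambda/k=1/k+1/d.$$
Then $\mathbb ER=k$ and $\Lambda\le2k$. Let $\delta_0=e^{-41}/3$. The constants $C_0,c_0$ below will be fixed in Section 4.

- $K$ is **flat** if $P_{jj}\le C_0\,p\Lambda=C_0(k+d)/n$ for all $j$.
- $K$ is **spread** if either $k<d^4$, or $P_{jj}\ge c_0k/n$ for all but at most $\delta_0n$ indices $j$.

**Lemma 5.** Let $K$ be flat, let $v\in K$ be a unit vector, and put $a=\langle X,v\rangle$. Then
$$\mathbb Ea^4\le C\Lambda,\qquad |\mathbb Ea^2R-k|\le C\big(\Lambda+|Pe|\sqrt{k\Lambda}\big),\tag{3.1}$$
$$\operatorname{Var}R\le Ck\Lambda,\qquad \mathbb Ea^2(R-k)^2\le Ck\Lambda,\qquad \mathbb Ea^6\le C\Lambda^2.\tag{3.2}$$

*Proof.* Let $p_r\le p$ be the probability that $r$ given entries of $q$ equal one. For $x,y\perp e$, Möbius inversion over the partitions describing coinciding indices gives
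$$\mathbb E\langle X,x\rangle\langle X,y\rangle^2=\alpha_3\sum_j x_jy_j^2,$$
$$\mathbb E\langle X,x\rangle^2\langle X,y\rangle^2=\alpha\big(|x|^2|y|^2+2\langle x,y\rangle^2\big)+\alpha_4\sum_j x_j^2y_j^2 .$$
Partitions with a singleton contribute zero, since $x$ and $y$ have zero sum. The coefficients are
$$\alpha_3=\frac{p_1-3p_2+2p_3}{\sigma^3}=O(p^{-1/2}),\qquad \alpha_4=\frac{p_1-7p_2+12p_3-6p_4}{\sigma^4}=O(p^{-1}),$$
$$\alpha=\frac{p_2-2p_3+p_4}{\sigma^4}=\frac{(d-1)(n-d-1)n(n-1)}{d(n-d)(n-2)(n-3)}=1+O(1/d).$$
Write unit vectors as $u=u_0e+u'$ with $u'\perp e$. Since $\langle X,e\rangle=1$,
$$\begin{aligned}\mathbb E\langle X,u\rangle^2a^2={}&1+(\alpha-1)|u'|^2|v'|^2+\big[4u_0v_0\langle u',v'\rangle+2\alpha\langle u',v'\rangle^2\big]\\&+\alpha_4\sum_j u_j'^2v_j'^2+2\alpha_3u_0\sum_j u_j'v_j'^2+2\alpha_3v_0\sum_j v_j'u_j'^2 .\end{aligned}$$

Sum this over an orthonormal system of $r$ vectors $u\in K$. The numbers $\lambda_j=\sum_uu_j'^2$ satisfy $\lambda_j\le2P_{jj}+2/n\le Cp\Lambda$ and $\sum_j\lambda_j\le r$. Also $\sum_uu_0^2\le1$ and $\sum_u\langle u',v'\rangle^2\le1$. By Cauchy–Schwarz, the six terms contribute, in order,
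$$r,\quad O(r/d),\quad O(1),\quad O(\Lambda),\quad O(\sqrt\Lambda),\quad O(|v_0|\sqrt{r\Lambda}).$$
Since $|v_0|\le|Pe|$, taking the system $\{v\}$ and then a basis of $K$ proves (3.1).

For $f:\mathbb R^n\to\mathbb R$, put $D_jf=f(X+e_j/\sigma)-f(X)$. We claim that
$$\operatorname{Var}f(X)\le2p\,\mathbb E\sum_j(D_jf)^2.\tag{3.3}$$
Obtain $X'$ by moving a uniformly chosen one of $q$, at position $i$, to a uniformly chosen zero, at position $j$. This is the Bernoulli–Laplace chain, whose spectral gap is $n/(d(n-d))$ [12]. Hence
$$\operatorname{Var}f(X)\le\frac{d(n-d)}{2n}\,\mathbb E\big(f(X)-f(X')\big)^2.$$
Put $X^+=X+e_j/\sigma=X'+e_i/\sigma$. The differences $f(X^+)-f(X)$ and $f(X^+)-f(X')$ have the same law. Given $X$, the index $j$ is uniform on $n-d$ positions. This proves (3.3).

Now $D_ja=v_j/\sigma$ and $D_jR=2(PX)_j/\sigma+P_{jj}/\sigma^2$. Flatness and the bounds $v_j^2\le P_{jj}$ and $(PX)_j^2\le P_{jj}R$ give
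$$p\sum_j(D_ja)^2\le2,\qquad \max_j(D_ja)^2\le C\Lambda,$$
$$p\sum_j(D_jR)^2\le C(R+k\Lambda),\qquad \max_j(D_jR)^2\le C(\Lambda R+\Lambda^2).$$
So $\operatorname{Var}R\le Ck\Lambda$.

For $f=a(R-k)$, we have $(\mathbb Ef)^2\le\operatorname{Var}R$ and $D_jf=(R-k)D_ja+aD_jR+D_ja\,D_jR$. Therefore
$$\mathbb Ef^2\le C\big(\operatorname{Var}R+\mathbb Ea^2(R+k\Lambda)+k\Lambda+\Lambda^2\big)\le Ck\Lambda .$$
For $f=a^3$, use $(\mathbb Ef)^2\le\mathbb Ea^4$ and $|D_jf|\le C|D_ja|(a^2+\Lambda)$. ∎

**Lemma 6.** There is $c_1\in(0,1/2)$ such that, if $K$ is flat and spread, then
$$\mathbb P\big(R<\max(1,c_1k)\big)\le Ck^{-40}.$$

*Proof.* We may assume that $k$ is large. For $\lambda>0$ put
$$\omega=\sqrt\lambda\,Pg/\sigma,\qquad \psi=\frac1n\sum_je^{\mathrm i\omega_j},\qquad \varphi^2=1-|\psi|^2=\frac1n\sum_j|e^{\mathrm i\omega_j}-\psi|^2 .$$
Both $\psi$ and $\varphi$ are $\sqrt{2\lambda/d}$-Lipschitz functions of $g$. By the Gaussian Fourier identity,
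$$\mathbb Ee^{-\lambda R/2}\le\mathbb E_g\big|\mathbb E_qe^{\mathrm i\langle\omega,q\rangle}\big|.\tag{3.4}$$

*Case $k<d^4$.* As in [13], view $q$ as a vector of independent Bernoulli$(p)$ variables conditioned on having sum $d$. This event has probability at least $c/\sqrt d$. Fourier inversion and the bound $|1-p+pe^{\mathrm ix}|\le e^{-p(1-\cos x)/2}$ give
$$\big|\mathbb E_qe^{\mathrm i\langle\omega,q\rangle}\big|\le C\sqrt d\int_{-\pi}^{\pi}e^{-d(1-|\psi|\cos x)/2}\,dx\le Ce^{-d\varphi^2/8}.$$
The last step uses $1-r\cos x\ge\frac12(1-r)+\frac14(1-\cos x)$ for $0\le r\le1$.

Take $\lambda=1/\Lambda$. Flatness gives $\operatorname{Var}\omega_j\le C$, so
$$\mathbb E\varphi^2=\frac1{n^2}\sum_{i,j}\big(1-e^{-\operatorname{Var}(\omega_i-\omega_j)/2}\big)\ge\frac{c\lambda}{n^2\sigma^2}\sum_{i,j}|P(e_i-e_j)|^2\ge\frac{c\lambda(k-1)}d .$$
By Gaussian concentration, $\varphi^2\ge c\lambda k/d$ outside an event of probability $e^{-ck}$. Hence $\mathbb Ee^{-\lambda R/2}\le Ce^{-c\lambda k}$, and Markov's inequality gives $\mathbb P(R\le ck)\le Ce^{-c\lambda k/2}$. This suffices, because $\lambda k\ge\min(k,d)/2\ge k^{1/4}/2$.

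*Case $k\ge d^4$.* Now $d^4\le n$, so $d$ independent uniform indices are distinct with probability at least $1/2$. Applying (3.4) to sampling with replacement gives $\mathbb Ee^{-\lambda R/2}\le2\mathbb E|\psi|^d$.

Take $\lambda=Ld/k$, where $e^{-Lc_0/2}=\delta_0$. As $K$ is spread, $\operatorname{Var}\omega_j\ge Lc_0$ for all but $\delta_0n$ indices. So $|\mathbb E\psi|\le2\delta_0$, and Gaussian concentration gives $\mathbb P(|\psi|>3\delta_0)\le4e^{-ck}$. Consequently,
$$\mathbb P(R\le2k/L)\le2e^{d}\big(e^{-41d}+4e^{-ck}\big)\le Cn^{-40}.\qquad∎$$

**Lemma 7.** Fix $k$, and let the columns of $U$ be an orthonormal basis of $K$. If $|Pe|\to0$ and $\sum_jP_{jj}^2=o(p)$ as $n\to\infty$, then $U^TX\Rightarrow N(0,I_k)$.

*Proof.* The Erdős–Rényi–Hájek theorem [13, 14] states that, for unit vectors $x\perp e$, we have $\langle q,x\rangle/\sigma\Rightarrow N(0,1)$ provided that $\sum_jx_j^21\{|x_j|>\delta\sqrt p\}\to0$ for every $\delta>0$. This condition holds if $\sum_jx_j^4=o(p)$.

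For unit $u\in K$, we have $u_0\to0$ and $\sum_ju_j'^4\le8\sum_jP_{jj}^2+8/n=o(p)$. So $\langle X,u\rangle\Rightarrow N(0,1)$. Apply the Cramér–Wold device. ∎

## 4. The kernels are flat and spread

For $I\subset[n]$, let $P_I$ be the orthogonal projection onto
$$K_I=\{x:\langle X_i,x\rangle=0\text{ for all }i\notin I\}.$$
Write $K_k$ and $P_k$ when $I=[k]$. If $A$ is invertible, then $\dim K_I=|I|$ for all $I$. Call $I$ **good** if $K_I$ has dimension $|I|$, is flat and spread, and satisfies
$$|P_Ie|\le C_1(|I|/n)^{1/5}.$$

Let $I^j_k$ consist of the first $k$ terms of the list $j,1,\dots,j-1,j+1,\dots,n$. Then $I_k^1=[k]$ and $[k-1]\subset I_k^j\subset[k]\cup\{j\}$.

Let $\mathcal G_k^j$ be the event that $I_l^j$ is good for all $l\ge k$. It depends only on the rows outside $I^j_k$. Let $\mathcal G$ be the event that $A$ is invertible and $\mathcal G_1^j$ holds for every $j$. Finally, put
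$$V_k=\frac1n\sum_{r=1}^n\Big|\frac nk(P_k)_{rr}-1\Big|.$$

**Proposition 8.** The constants $C_0,c_0,C_1$ can be chosen so that $\mathbb P(\mathcal G)\to1$. If $d^4\le n$, then also $V_{d^3}\to0$ in probability.

*Proof.* We start with a resampling inequality. Fix a set $I$ of size $k$, a column $r$, and an integer $m\ge1$. Condition on column $r$ of $Q$, and suppose that it has at least $m$ ones in rows outside $I$. Let $T$ be the first $m$ such rows. Condition also on the rows outside $I\cup T$. We may assume that $P_{I\cup T}$ has rank $\tau=k+m$, since otherwise $A$ is singular.

The rows $X_i$, $i\in T$, remain independent. Their mean is
$$\mu=\frac\sigma p\,e_r+\Big(1-\frac{\sigma}{p\sqrt n}\Big)e,$$
and their covariance has norm $\frac{(d-1)n}{d(n-2)}\le1$. So the independent vectors $Z_i=P_{I\cup T}(X_i-\mu)$ satisfy
$$\mathbb E|Z_i|^2\le\tau,\qquad\mathbb E\langle Z_i,x\rangle^2\le|x|^2 .$$
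Since $P_IX_i=0$, we have $P_I\mu=-P_IZ_i$ for $i\in T$. Therefore every nonempty $T'\subset T$, even a random one, satisfies
$$|P_Ie_r|\le\frac p\sigma\Big(1+\frac1{|T'|}\Big|\sum_{i\in T'}Z_i\Big|\Big).\tag{4.1}$$

*Step 1: flatness.* Let $m=\lceil\eta_0d\rceil$. By Chernoff's bound, a given column has at most $m$ ones in the rows $i>\eta_0n$ with probability at most $\exp(-d(1-O(\eta_0\log(1/\eta_0))))$. This is $o(1/n)$ for small $\eta_0=\eta_0(\varepsilon)$. So, with probability $1-o(1)$, the set $T$ exists for all $r$ and all $I=I_k^j$ with $k\le\eta_0n$. For larger $k$, flatness is trivial once $C_0\ge1/\eta_0$.

We build $T'$ greedily. Examine the $Z_i$ in order, and let $S$ be the sum of those accepted so far. Accept $i$ if
$$|Z_i|^2\le L\tau\quad\text{and}\quad\langle S,Z_i\rangle\le L\tau .$$
Then $|S|^2\le3L\tau m$ at all times. Given the past, $i$ is rejected with probability at most
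$$\frac1L+\frac{3L\tau m}{(L\tau)^2}\le\frac4L.$$
Hence $\mathbb P(|T'|<m/2)\le(16/L)^{m/2}\le n^{-5}$ for large $L=L(\varepsilon)$. If $|T'|\ge m/2$, then (4.1) gives $|P_Ie_r|^2\le Cp(1+k/d)$.

Fix $C_0$ accordingly and take a union bound over $j,k,r$. With (1.3), this shows that the event $\mathcal A$ that $A$ is invertible and all $K_{I^j_k}$ are flat has probability $1-o(1)$.

*Step 2: spread.* We may assume that $d^4\le n$. Fix a small $\eta>0$ and let $d^3\le k\le\eta n$. Take
$$I=[k],\qquad m=\lceil(1-2\eta)d\rceil,\qquad T'=\{i\in T:|Z_i|^2\le\tau/\eta\}.$$
By the Chernoff and Hoeffding inequalities, outside an event of probability $3e^{-c_\eta d}$, the set $T$ exists and
$$|T'|\ge(1-2\eta)m,\qquad\sum_{i\in T'}|Z_i|^2\le(1+\eta)m\tau .$$
Also $\mathbb E|\langle Z_i,Z_{i'}\rangle|\le\sqrt\tau$ for $i\ne i'$. Hence $\sum_{i\ne i'}|\langle Z_i,Z_{i'}\rangle|\le\eta m\tau$ outside an event of probability $d/(\eta\sqrt k)$.

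Here $\sigma^2\sim p$, $\tau\sim k$ and $k/d\to\infty$. Off these exceptional events, (4.1) therefore gives
$$\frac nk(P_k)_{rr}\le(1+o(1))\frac{1+2\eta}{(1-2\eta)^3}\le1+10\eta .$$
On $\mathcal A$, the numbers $\frac nk(P_k)_{rr}$ have average one and are at most $2C_0$. So $V_k$ is at most $20\eta$ plus $4C_0$ times the proportion of exceptional $r$. Markov's inequality gives
$$\mathbb P(\mathcal A,\ V_k>21\eta)\le C_\eta\big(e^{-c_\eta d}+d/\sqrt k\big).\tag{4.2}$$
Since $\eta$ is arbitrary, $V_{d^3}\to0$ in probability.

Now take $\eta=\delta_0/42$ and sum (4.2) over the levels $k_s=2^sd^3\le\eta n$. With probability $1-o(1)$, at each such level we have $(P_{k_s})_{rr}\ge k_s/(2n)$ for all but $\delta_0n$ indices $r$. Given $k\ge d^4$, take the largest $k_s\le\min(k-1,\eta n)$. Then $k_s\ge\eta k/2$ and $P_{I^j_k}\succeq P_{k_s}$. So all $K_{I_k^j}$ are spread, with $c_0=\eta/4$.

*Step 3: the constant direction.* Let $\mathcal F_l$ be generated by the rows $X_i$ with $i>l$. For a fixed unit vector $w$, put
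$$h_l=|P_lw|^2,\qquad R_l=|P_lX_l|^2,\qquad a_l=\langle X_l,v_l\rangle,\qquad x_l=a_l^2/R_l\in[0,1].$$
Here $v_l=P_lw/|P_lw|$, or any unit vector of $K_l$ if $P_lw=0$, and $0/0=0$. Since $K_{l-1}=K_l\cap X_l^\perp$,
$$h_{l-1}=h_l(1-x_l),\qquad h_n=1.\tag{4.3}$$
For $m\ge1$,
$$(1-x_l)^m\le\frac1{1+mx_l}=1-\frac{ma_l^2}{R_l+ma_l^2}.$$
Conditionally on $\mathcal F_l$, Cauchy–Schwarz and $\mathbb Ea_l^2=1$ give
$$\mathbb E\frac{a_l^2}{R_l+ma_l^2}\ge\frac1{\mathbb Ea_l^2R_l+m\mathbb Ea_l^4}.$$
By (3.1), whenever $K_l$ is flat and has dimension $l$,
$$\mathbb E\big[(1-x_l)^m\mid\mathcal F_l\big]\le\exp\Big(-\frac{m/l}{1+C(m\rho_l+|P_le|\sqrt{\rho_l})}\Big).\tag{4.4}$$

Take $w=e$ and $m=c\log n$ with $c$ small. For $l\ge\log n$ we have $\rho_l\le2/\log n$, so the denominator in (4.4) is at most $2$. Iterate (4.4), retaining at each step the indicator that all larger kernels are flat and of the right dimension. This gives $\mathbb E[h_k^m;\mathcal A]\le(2k/n)^{m/2}$ for $k\ge\log n$. Hence
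$$\mathbb P\big(\mathcal A,\ |P_ke|>C(k/n)^{1/4}\big)\le n^{-4}.$$
The same argument applies to every chain $(I^j_k)_k$, and we take a union bound over $j,k$. For $k<\log n$, monotonicity then gives $|P_{I^j_k}e|\le C(\log n/n)^{1/4}\le n^{-1/5}$. This fixes $C_1$. ∎

## 5. An isotropic law for the kernels

Put
$$Y_k(w)=\frac nk|P_kw|^2,\qquad \kappa_l=\rho_l+(l/n)^{1/5}\sqrt{\rho_l}.$$
Direct summation gives, for $1\le k<k'\le n$,
$$\sum_{k<l\le k'}\frac{\kappa_l}l\le C\Big(\frac1k+\frac{\log k'}d+d^{-1/2}+n^{-1/5}\Big)\le C.\tag{5.1}$$
On $\mathcal G_l^1$, the right side of (4.4) with $m=2$ is at most $\exp(-2/l+C\kappa_l/l)$. Iterating, we obtain for all $k$ and $w$
$$\mathbb E\big[Y_k(w)^2;\mathcal G_k^1\big]\le C|w|^4.\tag{5.2}$$
Apply this to the rows of $B$, using Minkowski's inequality, and to the vectors $e_r$:
$$\mathbb E\big[n^2\|BP_k\|_{\rm HS}^4;\mathcal G_k^1\big]\le Ck^2,\qquad \mathbb E\Big[\sum_r(P_k)_{rr}^2;\mathcal G_k^1\Big]\le\frac{Ck^2}n.\tag{5.3}$$
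The same bounds hold for the other chains by symmetry. Since $1/n=o(p)$, for each fixed $k$ the hypotheses of Lemma 7 hold for $K_k$ in probability.

**Proposition 9.** Let $k=k(n)\to\infty$ with $k\le d$. Uniformly over unit vectors $w$:

1. $\log Y_k(w)=O_{\mathbb P}(1)$.
2. If $d/\log n\to\infty$, then $\mathbb E[|Y_k(w)-1|;\mathcal G]\to0$.
3. In general, $\mathbb E[|Y_k(w)-1|;\mathcal G]\le o(1)+C|\langle w,e\rangle|$.

*Proof.* Let $\chi_l$ be the indicator of $\mathcal G_l^1$, and put $z_l=\chi_la_l^2/\max(R_l,c_1l)$. For all $R\ge0$,
$$\Big|\frac1{\max(R,c_1l)}-\frac1l+\frac{R-l}{l^2}\Big|\le C\frac{(R-l)^2}{l^3}.$$
So Lemma 5 gives
$$\big|\mathbb E[z_l\mid\mathcal F_l]-\chi_l/l\big|\le C\kappa_l/l,\qquad\mathbb Ez_l^2\le C\kappa_l/l.\tag{5.4}$$
By Lemma 6 and the sixth moment bound in (3.2),
$$\sum_{l>k}\mathbb P\big(\mathcal G_l^1,\ R_l<c_1l\text{ or }a_l^2>c_1l/2\big)\le C\sum_{k<l\le n}\Big(l^{-40}+\frac{\rho_l^2}l\Big)\le C\Big(\frac1{k^2}+\frac{\log n}{d^2}\Big)\to0 .$$
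Thus, with probability $1-o(1)$, we have $\chi_l=1$ and $x_l=z_l\le1/2$ for all $l>k$. On this event, (4.3) gives for $k<k'\le n$
$$\Big|\log\frac{Y_k(w)}{Y_{k'}(w)}\Big|\le\Big|\sum_{k<l\le k'}\Big(z_l-\frac{\chi_l}l\Big)\Big|+\sum_{k<l\le k'}z_l^2+\frac1k.\tag{5.5}$$
The variables $z_l-\mathbb E[z_l\mid\mathcal F_l]$ are martingale differences as $l$ decreases. By (5.1) and (5.4), the right side of (5.5) has expectation at most $C\sqrt{(\log k')/d}+o(1)$.

Taking $k'=n$ proves part 1. It also proves part 2, since (5.2) supplies uniform integrability.

For part 3, passing to subsequences and using part 2, we may assume that $d\le\log^2n$. First let $w\perp e$, and take $k'=d^3$. By (5.5) and (5.2), it suffices to show that $Y_{k'}(w)\to1$ in probability.

The law of $P=P_{k'}$ is invariant under permutations of the coordinates. So we may replace $w$ by an independent uniform rearrangement $\tilde w$. Condition on $P$, which has rank $k'$ with probability $1-o(1)$. Let $P^\circ$ be its off-diagonal part. Then
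$$Y_{k'}(\tilde w)-1=\sum_r\Big(\frac n{k'}P_{rr}-1\Big)\tilde w_r^2+\frac n{k'}\tilde w^TP^\circ\tilde w .$$
The first term has conditional mean absolute value at most $V_{k'}$, which tends to zero in probability.

For the second term, let $S_2,S_3,S_4$ be the sums of $P_{ij}^2$, $P_{ij}P_{il}$ and $P_{ij}P_{lm}$ over distinct indices. Since $\|P^\circ\|\le1$,
$$S_2\le k',\qquad S_3=|P^\circ\mathbf 1|^2-S_2=O(n),\qquad S_4=(\mathbf 1^TP^\circ\mathbf 1)^2-4S_3-2S_2=O(n^2).$$
Put $\nu=\sum_jw_j^4\le1$, and write $(n)_r$ for the falling factorial. Since $\sum_jw_j=0$,
$$\mathbb E(\tilde w^TP^\circ\tilde w)^2=2S_2\frac{1-\nu}{(n)_2}+4S_3\frac{2\nu-1}{(n)_3}+S_4\frac{3-6\nu}{(n)_4}\le\frac{Ck'}{n^2}.$$
So the second term also tends to zero.

For general $w=w_0e+w'$, Cauchy–Schwarz and (5.2) give $\mathbb E[|Y_k(w)-Y_k(w')|;\mathcal G]\le C|w_0|$. This completes part 3. ∎

## 6. No small set of columns dominates the inverse

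When $A$ is invertible, put $b_j=\sqrt n\,BA^{-1}e_j$. Otherwise put $b_j=0$.

**Proposition 10.** $\frac1n\sum_{j=1}^n|b_j|^4=O_{\mathbb P}(1)$.

*Proof.* On $\mathcal G$, let $u$ be a unit vector spanning $K_1$. Then $|b_1|=\sqrt n|Bu|/|\langle X_1,u\rangle|$, which is $O_{\mathbb P}(1)$ by (5.3) and Lemma 7. By exchangeability,
$$\beta_l:=\max(1,|b_1|,\dots,|b_l|)=O_{\mathbb P}(1)\quad\text{for each fixed }l.$$

For $j>l$, write $P_{l,j}=P_{[l]\cup\{j\}}$ and define
$$\zeta_{l,j}=\sqrt n\|BP_{l,j}\|_{\rm HS}+\sum_{i\le l}|P_{l,j}X_i|,\qquad \mathcal E_{l,j}=\{|P_{l,j}X_j|\ge1\}.$$
The vector $x=P_{l,j}X_j$ satisfies $Ax=\sum_{i\le l}\langle X_i,x\rangle e_i+|x|^2e_j$. Applying $\sqrt nBA^{-1}$ gives
$$|b_j|\le\zeta_{l,j}\,\beta_l\quad\text{on }\mathcal G\cap\mathcal E_{l,j}.\tag{6.1}$$
Note that $[l]\cup\{j\}=I^j_{l+1}$. By (5.3), (3.2) and Lemma 6,
$$\mathbb E[\zeta_{l,j}^4;\mathcal G^j_{l+1}]\le Cl^6,\qquad \mathbb P\big(\mathcal E_{l,j}^c\mid X_i,\ i\ne j\big)\le Cl^{-40}\ \text{ on }\mathcal G^j_{l+1}.\tag{6.2}$$

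Fix a large integer $l_0$ and put $l_{s+1}=l_s^2$. Let $\mathcal H$ be the event that $\mathcal G$ holds and, for all $s\ge0$ and all $l_s<j\le\min(l_{s+1},n)$, both $\mathcal E_{l_s,j}$ and $\zeta_{l_s,j}\le l_s^3$ hold. By (6.2),
$$\mathbb P(\mathcal H^c)\le o(1)+C\sum_sl_s^2\,l_s^{-6}\le o(1)+C/l_0 .$$
On $\mathcal H$, (6.1) and induction give $\beta_{l_s}\le l_s^3\beta_{l_0}$ whenever $l_s\le n$.

On $\mathcal H$, each $j>l_0$ has a least $s$ for which $l_s<j$ and $\mathcal E_{l_s,j}$ holds. Applying (6.1) at this level gives $|b_j|^4\le\beta_{l_0}^4\,\Xi_j$, where
$$\Xi_j=\zeta_{l_0,j}^4+\sum_{s\ge1:\ l_s<j}l_s^{12}\,\zeta_{l_s,j}^4\,1\{\mathcal E_{l_{s-1},j}^c\}.$$
Neither $\zeta_{l_s,j}$ nor $\mathcal G_1^j$ depends on $X_j$. Integrating over $X_j$ first, (6.2) yields
$$\mathbb E[\Xi_j;\mathcal G_1^j]\le Cl_0^6+C\sum_{s\ge1}l_s^{12}\,l_s^{6}\,l_s^{-20}\le Cl_0^6 .$$
So, on $\mathcal H$, the average of the $|b_j|^4$ is at most $\beta_{l_0}^4(1+\frac1n\sum_{j>l_0}\Xi_j)=O_{\mathbb P}(1)$. Since $l_0$ is arbitrary, the proposition follows. ∎

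## 7. Proof of Theorem 1

**Reduction to $k$ columns.** Put $\Omega_k=\frac1k\sum_{j\le k}b_jb_j^T$. On $\mathcal G$,
$$H\,s_n(QM)=\|\Omega_n\|^{-1/2}.$$
Given the unordered collection of rows, $b_1,\dots,b_k$ is a uniform sample without replacement from $b_1,\dots,b_n$. Thus the conditional expectation of $\|\Omega_k-\Omega_n\|_{\rm HS}^2$ is at most $\frac1{kn}\sum_j|b_j|^4$. By Proposition 10,
$$\|\Omega_k\|-\|\Omega_n\|\to0\quad\text{in probability whenever }k=k(n)\to\infty.\tag{7.1}$$

**Gaussian approximation.** Let $U$ be an $\mathcal F_k$-measurable $n\times k$ matrix with orthonormal columns in $K_k$. Let $\Gamma$ be the $k\times k$ matrix with rows $U^TX_1,\dots,U^TX_k$, and put $N=\sqrt{n/k}\,BU$. On $\mathcal G$, the first $k$ columns of $A^{-1}$ form the matrix $U\Gamma^{-1}$. Hence $\|\Omega_k\|=\|N\Gamma^{-1}\|^2$, and
$$\|\Omega_k\|^{-1/2}>t\iff\Gamma^T\Gamma\succ t^2N^TN .$$

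Given $\mathcal F_k$, the rows of $\Gamma$ are independent. For fixed $k$, Lemma 7 and (5.3) show that the conditional law of $\Gamma$ converges weakly, in probability, to that of a standard Gaussian matrix $G$. It follows that
$$\mathbb E\sup_{\Theta\succeq0}\big|\mathbb P(\Gamma^T\Gamma\succ\Theta\mid\mathcal F_k)-\mathbb P(G^TG\succ\Theta)\big|\to0.\tag{7.2}$$
To see the uniformity in $\Theta$, pass to subsequences. If $\Theta_n$ converges, use the fact that $G^TG$ has a density. If $\|\Theta_n\|\to\infty$, both probabilities tend to zero.

Choose $k=k(n)\to\infty$, with $k\le d$, so slowly that (7.2) still holds. Since $N$ is $\mathcal F_k$-measurable, Lemma 4 gives
$$\sup_{t\ge0}\big|\mathbb P(\|\Omega_k\|^{-1/2}>t)-\mathbb EF_N(t)\big|\to0.\tag{7.3}$$

**Part (a).** Write $B^TB=\sum_i\pi_iw_iw_i^T$, with unit vectors $w_i$, $\pi_i\ge0$ and $\sum_i\pi_i=1$. On $\mathcal G$, we have $\|N\|_{\rm HS}^2=\sum_i\pi_iY_k(w_i)$. This is $O_{\mathbb P}(1)$ by (5.2). By Markov's inequality,
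$$\mathbb P\Big(\sum_i\pi_iY_k(w_i)<\delta/2\Big)\le2\max_i\mathbb P\big(Y_k(w_i)<\delta\big).$$
So part 1 of Proposition 9 shows that $\|N\|_{\rm HS}$ is tight in $(0,\infty)$.

By (2.1) and (7.3), $\|\Omega_k\|$ is tight in $(0,\infty)$. By (7.1), so is $H\,s_n(QM)$. This holds for arbitrary sequences $(d,M)$, so a diagonal argument shows that $L$ can be chosen to depend only on $\varepsilon$ and $\delta$.

**Part (b).** On $\mathcal G$,
$$|N^Tg|^2=Y_k(B^Tg),\qquad\|N\|_{\rm HS}^2=\mathbb E_gY_k(B^Tg).$$
Apply part 2 or part 3 of Proposition 9 to $w=B^Tg/|B^Tg|$, conditionally on $g$. Since $\mathbb E\big[|\langle B^Tg,e\rangle|\,|B^Tg|\big]\le\theta$, either hypothesis of (b) gives
$$\mathbb E\Big[\big||N^Tg|^2-|B^Tg|^2\big|;\mathcal G\Big]\to0 .$$
Hence $\|N\|_{\rm HS}\to1$ and $|N^Tg|-|B^Tg|\to0$ in probability. Therefore $\sup_t|\mathbb EF_N(t)-F_B(t)|\to0$.

By (7.1) and tightness, $\|\Omega_k\|^{-1/2}-H\,s_n(QM)\to0$ in probability. The functions $F_B$ are $2$-Lipschitz, so (7.3) proves (b). ∎

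## 8. Proof of Theorem 3

Now $p$ is fixed and constants may depend on it. We may assume that $n$ is large and that $t>0$ is small. Besides (1.1), we use two estimates from [1], both based on [2].

- **(I)** Outside an event of probability $2e^{-cn}$, every $y$ with $|Q^Ty|\le c\sqrt n|y|$ has at least $cn$ coordinates of modulus at least $c|y|/\sqrt n$. This is [1, Lemma 2.3] combined with [15, Lemma 3.4].
- **(II)** Let $z$ be an $\mathcal F_1$-measurable unit normal to $q_2,\dots,q_n$. Outside an $\mathcal F_1$-event of probability $e^{-cn}$, we have $\mathbb P(|\langle q_1,z\rangle|\le r\mid\mathcal F_1)\le C(r+e^{-cn})$ for all $r\ge0$. This is shown in the proof of [1, Lemma 3.2].

For fixed $p$, the proof of Proposition 8 gives $\mathbb P(\mathcal G^c)=O(n^{-2})$. Indeed, singularity and small column sums have exponentially small probability, and Step 2 is vacuous.

On $\mathcal G$, the vector $z$ is proportional to $\Sigma^{-1/2}u$, where $u$ is a unit vector spanning $K_1$. Since $|\langle u,e\rangle|=|P_1e|=o(1)$, we get $|\langle z,e\rangle|\le C|P_1e|/\sqrt n$. Hence (5.2) gives $\mathbb E|\langle z,e\rangle|\le C/n$.

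When $Q$ is invertible, put $y=Q^{-T}e$. Then $y_1=\langle z,e\rangle/\langle q_1,z\rangle$. By (II) and symmetry, for every $j$,
$$\mathbb P\big(|y_j|\ge c/(dt)\big)\le Ct+Ce^{-cn}.$$
Suppose that $|y|\ge\sqrt n/(dt)$. Then $|Q^Ty|=1\le c\sqrt n|y|$. Off the exceptional event in (I), at least $cn$ coordinates therefore satisfy $|y_j|\ge c/(dt)$. Markov's inequality, applied to the number of such coordinates, gives
$$\mathbb P\big(|y|\ge\sqrt n/(dt)\big)\le Ct+Ce^{-cn}.$$

By continuity, (1.1) gives $\mathbb P(\|NQ^{-1}\|>\|N\|_{\rm HS}/t)\le Ct+2e^{-cn}$ for every deterministic $n\times n$ matrix $N$, including singular ones. Take $N=M^{-1}(I-ee^T)$. Outside an event of probability $Ct+Ce^{-cn}$, the matrix $Q$ is invertible and
$$\|M^{-1}Q^{-1}\|\le\|NQ^{-1}\|+|M^{-1}e|\,|y|\le\frac1t\Big(\|N\|_{\rm HS}+\frac{\sqrt n}d|M^{-1}e|\Big)\le\frac{(\sigma+1)H}t<\frac{2H}t .$$
Replacing $t$ by $2t$ finishes the proof. ∎
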